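# An Exact Current Identity and the Absorption Edges of the Doped Hubbard Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, between any two Bethe states of the Hubbard ring, the matrix element of the electric current is an explicit multiple of that of the double occupancy. The identity holds for every interaction, density and magnetization. It shows that the symmetric states on which the finite-frequency absorption edges are built are optically dark. Combined with the standard theory of threshold singularities, it gives edge exponents in a magnetic field that exceed the pseudoparticle prediction by $5/2$, and a low-frequency absorption linear in $\omega$ with an explicit coefficient. For one reversed spin no effective theory is needed. There we obtain the conductivity at all frequencies in terms of a Fredholm determinant, with closed forms for the amplitude of its cubic edge and for its zero-frequency limit.

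PACS numbers: 71.10.Fd, 71.10.Pm, 72.15.Nj, 02.30.Ik

The Bethe ansatz fixes the energies of the Hubbard chain, but its optical conductivity also depends on matrix elements, about which much less is known. Carmelo, Peres and Campbell [1] predicted a series of absorption edges $(\omega-\omega_0)^\zeta$, the first with $\frac12\le\zeta<1$ and hence with infinite slope (see also Ref. [2]). The square-root onset at half filling has been confirmed [3]. For the doped chain in zero field, Veness and Essler [4] and Tiegel *et al.* [5] found a smooth onset instead. In their mobile-impurity model the current couples to the gradient of the impurity field, and the amplitude and a cutoff are fitted. At low frequency an $\omega^3$ law is expected in zero field [6], and an $\omega^{3/2}$ law was found for a single hole [7]. None of these treatments of the doped chain uses exact current matrix elements at finite $U$.

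In this Letter we first prove an identity for those matrix elements on any even ring, Eq. (2). We then combine it with Luttinger-liquid and mobile-impurity theory to obtain the edges, Eq. (12), and the low-frequency absorption, Eq. (14), at arbitrary $U$, doping and partial magnetization. Finally, we solve the problem with one reversed spin microscopically, Eqs. (17)–(22). This gives the whole spectrum with its absolute scale, and it tests the effective theory.

We consider $N$ electrons on a ring of even length $L$, with hopping and charge set to one and $u=U/4>0$. With $d_j=c_{j\downarrow}c_{j\uparrow}$, the Hamiltonian, double occupancy and current are

$$
H=-\sum_{j,\sigma}(c^\dagger_{j+1\sigma}c_{j\sigma}+{\rm h.c.})+UD,\qquad D=\sum_j d_j^\dagger d_j,\qquad J=i\sum_{j,\sigma}(c^\dagger_{j+1\sigma}c_{j\sigma}-{\rm h.c.}). \tag{1}
$$

The chemical potential and the field only fix the density $n$ and the spin density $m$. A Bethe state $|l\rangle$ has momenta $k_1,\dots,k_N$, possibly complex, and energy $E_l=-2\sum_a\cos k_a$ [8,9]. It is annihilated by $\eta^-=\sum_j(-1)^jd_j$ [10]. Define $S_l=\sum_a\sin k_a$. Our basic result is that any two Bethe states satisfy

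$$
(E_{l'}-E_l)\,\langle l'|J|l\rangle=2U\,(S_l-S_{l'})\,\langle l'|D|l\rangle . \tag{2}
$$

To prove this, write the spin-valued amplitude of $|l\rangle$ for $x_1\le\dots\le x_N$ as $\psi(x)=\sum_PA_P\exp(i\sum_ak_{P_a}x_a)$. We use this expression at all integer $x$. Let $s=\uparrow\downarrow-\downarrow\uparrow$, and let $\langle s_a|=\frac12(\langle\uparrow\downarrow|-\langle\downarrow\uparrow|)$ act on spins $a,a+1$.

The scattering relations among the $A_P$ amount to two conditions on each pair $a,a+1$, valid for any values of the other coordinates. First, $\psi(..x,y..)+\psi(..y,x..)$ is a singlet in that pair. Second,

$$
g_a(j)+g_a(j-1)=U\langle s_a|\psi(..j,j..),\qquad g_a(j)\equiv\langle s_a|\big[\psi(..j,j+1..)-\psi(..j+1,j..)\big]. \tag{3}
$$

This is the Schrödinger equation at a doubly occupied site minus the free equation.

We need one three-body consequence. For three consecutive particles put $\psi_1=\psi(j+1,j,j)$, $\psi_2=\psi(j,j+1,j)$ and $\psi_3=\psi(j,j,j+1)$. No nonzero vector is a singlet in both pairs $(1,2)$ and $(2,3)$. The first condition therefore forces $\psi(j,j,j)=0$ and $\psi_1+\psi_2+\psi_3=0$. It also gives $\psi_3=s\otimes\varphi$ and $\psi_1=\varphi'\otimes s$. Since $\langle s_1|\psi_1=-\varphi'/2$ and $\langle s_2|\psi_3=-\varphi/2$, we find

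$$
g_1(j)=\langle s_1|(\psi_2-\psi_1)=\varphi'-\varphi=\langle s_2|(\psi_3-\psi_2)=g_2(j). \tag{4}
$$

Thus $g(j)$ is unchanged when the pair is moved past a particle at site $j$.

For $0\le j\le L$, let $|g_j\rangle$ be the $(N-2)$-electron state with amplitude $g_a(j)$, the pair being inserted after all particles at sites $\le j$. Then

$$
U d_j|l\rangle=|g_j\rangle+|g_{j-1}\rangle . \tag{5}
$$

On configurations that leave site $j$ empty this is Eq. (3). On the others the left side vanishes by exclusion, and the right side vanishes by Eqs. (3) and (4) and $\psi(j,j,j)=0$.

The current acts on each coordinate as $\psi(x)\mapsto i[\psi(x-1)-\psi(x+1)]$. It multiplies $\psi$ by $2S_l$, except where a hop would reverse the order of two particles on one site. Hops across the boundary are covered by the Bethe equations. At a doubly occupied site $j$ the true action on the singlet is $2i[\psi(j-1,j)-\psi(j,j+1)]$. Subtracting the free action gives

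$$
(J-2S_l)|l\rangle=i\sum_jd_j^\dagger\big(|g_{j-1}\rangle-|g_j\rangle\big). \tag{6}
$$

Now introduce the Hermitian operator $B=i\sum_{j,j'}{\rm sgn}(j'-j)(-1)^{j+j'}d_j^\dagger d_{j'}$. The combination $Y=J-UB$ is a generator of the $\eta$-Yangian that Uglov and Korepin found on the infinite chain [11]. It is not conserved on a ring. When Eq. (5) is inserted in $UB|l\rangle$, the sum over $j'$ telescopes to the right side of Eq. (6) plus a boundary term. With $\eta^+=(\eta^-)^\dagger$,

$$
(Y-2S_l)|l\rangle=-i\eta^+\big(|g_0\rangle+|g_L\rangle\big). \tag{7}
$$

Because $D\eta^+=\eta^+(D+1)$, both $\langle l'|$ and $\langle l'|D$ annihilate the right side. Hence $S_l$ is real and $\langle l'|[D,Y]|l\rangle=2(S_l-S_{l'})\langle l'|D|l\rangle$. The kinetic energy commutes with $J$, and $B$ commutes with $D$, so $[H,J]=U[D,Y]$. This proves Eq. (2).

We take a ground state $|0\rangle$ with $N_\uparrow$ and $N_\downarrow$ odd, so that $S_0=0$, and write $\omega_l=E_l-E_0$. The Bethe states and their spin and $\eta$ descendants form a basis [10]. Spin descendants do not couple to $J$. The $\eta$ descendants enter with a factor $1/(L-N+2)$ and drop out for $n<1$ [4]. For $\omega>0$ the Kubo formula becomes

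$$
{\rm Re}\,\sigma(\omega)=\frac{4\pi U^2}{L\omega^3}\sum_lS_l^2\,|\langle l|D|0\rangle|^2\,\delta(\omega-\omega_l). \tag{8}
$$

This is a reweighting of $R(\omega)=L^{-1}\sum_l|\langle l|D|0\rangle|^2\delta(\omega-\omega_l)$, the spectrum probed by lattice modulation [12]. In particular, *every state whose momenta are symmetric under $k\to-k$ is optically dark*.

We apply this first for $0<m<n<1$. Let $\pm Q$ and $\pm A$ be the Fermi rapidities of the charge ($c$) and spin ($s$) seas. Let $\rho_\alpha$ and $v_\alpha$ be their root densities and velocities, and let $a_\gamma(x)=\gamma u/[\pi(x^2+\gamma^2u^2)]$. The dressed charge matrix [9,13] is $Z_{\alpha c}=\xi_{\alpha c}(Q)$, $Z_{\alpha s}=\xi_{\alpha s}(A)$, where

$$
\begin{aligned}
\xi_{\alpha c}(k)&=\delta_{\alpha c}+\int_{-A}^Ad\Lambda\,a_1(\sin k-\Lambda)\,\xi_{\alpha s}(\Lambda),\\
\xi_{\alpha s}(\Lambda)&=\delta_{\alpha s}+\int_{-Q}^Qdk\cos k\,a_1(\sin k-\Lambda)\,\xi_{\alpha c}(k)-\int_{-A}^Ad\Lambda'\,a_2(\Lambda-\Lambda')\,\xi_{\alpha s}(\Lambda').
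\end{aligned}\tag{9}
$$

Consider the edge of Ref. [1] made by one $c,\gamma$ pseudoparticle, that is, one $k$–$\Lambda$ string, with $\gamma$ odd. Its threshold state has energy $\omega_0$, a string centered at $\lambda=0$, and symmetric seas with $2\gamma$ fewer $c$ roots and $\gamma$ fewer $s$ roots. This state is dark.

The string adds a source $L^{-1}\cos k\,a_\gamma(\sin k)$ to the equation for $\rho_c$. Moving both boundaries of sea $\beta$ outward by $\nu_\beta$ level spacings adds $2Z_{\alpha\beta}\nu_\beta$ roots of type $\alpha$. Balancing the root numbers gives

$$
\nu=-\tfrac12Z^{-1}W,\qquad W_\alpha=\gamma(2\delta_{\alpha c}+\delta_{\alpha s})+\int_{-Q}^Qdk\cos k\,a_\gamma(\sin k)\,\xi_{\alpha c}(k). \tag{10}
$$

We also need the slopes $dS/dp$ of the excitations. Derivatives of dressed quantities obey the Lieb–Wu integral equations with the bare derivative as source. For the momentum the solution is $2\pi\rho_\alpha$. For $S$ the source is $\cos k$, and the solution is $(\cos k\,\xi_{cc},\,\xi_{cs})$. The string has bare derivatives $dS/d\lambda=2\gamma$ and $dp/d\lambda=-\int_{-\pi}^\pi a_\gamma(\sin k)\,dk$. Its backflow adds the integral over $[-Q,Q]$ of $a_\gamma$ times the corresponding $c$ solution. The slopes at the Fermi points and for the string are therefore

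$$
s_c=\frac{Z_{cc}\cos Q}{2\pi\rho_c(Q)},\qquad s_s=\frac{Z_{cs}}{2\pi\rho_s(A)},\qquad s_d=-\frac{W_c}{2\pi\int_{Q<|k|<\pi}a_\gamma(\sin k)\rho_c(k)\,dk}. \tag{11}
$$

Just above $\omega_0$, the four soft branches carry momenta $q_{\alpha+}$ and $-q_{\alpha-}$, and the string recoils to keep the total momentum zero. To first order,

$$
\Omega\equiv\omega-\omega_0=\sum_\alpha v_\alpha(q_{\alpha+}+q_{\alpha-}),\qquad S=\sum_\alpha(s_\alpha-s_d)(q_{\alpha+}-q_{\alpha-}).
$$

Here we use the standard input of threshold theory [14]. A local operator that couples to the threshold state distributes its weight as $\prod_{\alpha,\pm}q_{\alpha\pm}^{\nu_\alpha^2-1}dq_{\alpha\pm}$. Applied to $D$, this gives $R\simeq C\,\Omega^{\Delta-1}$ with $\Delta=2(\nu_c^2+\nu_s^2)$. At fixed $\Omega$ the fractions $v_\alpha q_{\alpha\pm}/\Omega$ have a Dirichlet distribution, whose second moments give the mean of $S^2$. The contribution of this edge to Eq. (8) is then

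$$
{\rm Re}\,\sigma\simeq\frac{4\pi U^2}{\omega_0^3}\,\Gamma\,\Omega^2R(\omega)\propto\Omega^{\zeta},\qquad \zeta=1+\tfrac12|Z^{-1}W|^2, \tag{12}
$$

$$
\Gamma=\frac{2}{\Delta(\Delta+1)}\sum_\alpha\frac{\nu_\alpha^2(s_\alpha-s_d)^2}{v_\alpha^2}. \tag{13}
$$

In this notation the exponent of Ref. [1] is $\Delta-\frac32$, whereas $\zeta=\Delta+1$. The first edge therefore starts with zero slope for all $U$ and all $0<m<n<1$. An accidental zero of $C$ or $\Gamma$ could only make it softer. As $m\to n$ with $\gamma=1$, one finds $\nu=(-1,-\frac12)$ and $\zeta\to\frac72$, instead of $1$.

The factor $S$ is the exact counterpart of the gradient coupling of Refs. [4,5], with its coefficients now fixed by Eq. (11). Equation (12) concerns $\Omega\to0$. It does not exclude the departures from a power law that those authors find at finite $\Omega$.

At low frequency Eq. (8) also fixes the amplitude. The chiral densities of the Luttinger liquid are $\frac12Z^{-1}\delta n\pm Z^Tj$, where $\delta n$ and $j$ are the density and phase-gradient fields [13]. A change $\delta U$ thus mixes right and left movers through $M\,\delta U$, where $M$ is the symmetric part of $Z^{-1}\partial_UZ$ at fixed $n$ and $m$. The ground state acquires an amplitude $M_{\alpha\beta}\delta U$ for each boson pair $(\alpha,q;\beta,-q)$.

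Since $D=\partial_UH$, such a pair has $|\langle l|D|0\rangle|=\omega|M_{\alpha\beta}|$. It also has $\omega=(v_\alpha+v_\beta)q$ and $S=(s_\alpha-s_\beta)q$, so only mixed charge–spin pairs absorb at leading order. Integrating with $dq/2\pi$ over the two such channels gives

$$
{\rm Re}\,\sigma(\omega)\simeq\frac{4U^2M_{cs}^2\,(s_c-s_s)^2}{(v_c+v_s)^3}\;\omega . \tag{14}
$$

In zero field $M_{cs}=0$, in agreement with the weaker onset of Ref. [6].

We now solve the case $N_\downarrow=1$ without effective theory. We use the determinant wave function of Edwards and of Castella and Zotos [15], whose lattice form and norm are given in Ref. [16]. The Lieb–Wu equations read

$$
h(k_a)=\lambda,\qquad e^{iLP}=1,\qquad h(k)=\sin k-u\cot(kL/2),\qquad P=\sum_ak_a . \tag{15}
$$

For $uL>2$ we have $h'>0$ on the real axis. For real $\lambda$ the first equation, of degree $L+2$ in $e^{ik}$, then has $L$ real roots and one conjugate pair $p_\pm$. A state uses $N$ roots, including both or neither of $p_\pm$. The ground state has $\lambda=0$ and the $N$ real roots closest to zero.

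Put the down electron at $y$ and the up electrons at $y+x_b$, with $0\le x_b<L$. The amplitude is $e^{iPy}$ times the determinant with rows $1,\phi_k(x_1),\dots,\phi_k(x_{N-1})$, where $\phi_k(x)=(\sin k-\lambda-iu)e^{ikx}$.

Let $k$ and $p$ run over the roots of two states of equal momentum, with rapidities $\lambda_0$ and $\lambda$. Set $z=e^{ik}$ and $w=e^{ip}$. A geometric sum and Eq. (15) give

$$
G_{pk}\equiv\sum_x(\sin p-\lambda+iu)e^{-ipx}\phi_k(x)=-u\Big(w+\frac1z\Big)-u(\lambda-\lambda_0)\,(X_{pk}-2i),\qquad X_{pk}=\frac{2iz}{z-w}. \tag{16}
$$

For $\lambda=\lambda_0$ the last term is replaced by $2uh'(k)\delta_{pk}$.

By the Cauchy–Binet formula, the overlap is, up to sign, the determinant of $G$ bordered by a row and a column of ones. The matrix element of $D$ has a second border, $\sin k$ and $\sin p$, because $D$ fixes one $x_b=0$. The borders of ones remove all terms of $G$ that depend on $p$ alone or on $k$ alone. The squared norm is therefore $(2u)^{N-1}|P'\prod_kh'(k)|$, where $P'=\sum_k1/h'(k)=dP/d\lambda$.

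For $\lambda\ne\lambda_0$ we need the solution of $\sum_kX_{pk}t_k=1$. It is given by the partial fractions

$$
r(\varsigma)=\frac{\prod_p(\varsigma-w)}{\prod_k(\varsigma-z)}=1+\sum_k\frac{2iz\,t_k}{\varsigma-z}.
$$

Equal momenta imply $r(0)=1$. Expanding at $\varsigma=0$ and $\varsigma=\infty$ then gives

$$
\sum_kt_k=0,\qquad \sum_kt_k\sin k=\tfrac14\big(E_{\{k\}}-E_{\{p\}}\big).
$$

The first relation makes the two states orthogonal. So are distinct states with $\lambda=\lambda_0$, which must differ in at least two roots.

These states are complete. As $\lambda$ crosses the real line, each real root advances by $2\pi/L$, while the sum of all $L+2$ roots is constant. Each real set of roots thus gives $N-1$ solutions, and each set containing $p_\pm$ gives $L-N+1$. Adding $\binom LN$ spin descendants and $\binom L{N-2}$ $\eta$ descendants yields $L\binom L{N-1}$ states, the full dimension.

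Now let $\{k\}$ be the ground state. The relations for $t_k$, together with their transposes, reduce the doubly bordered determinant to $(u\lambda)^{N-2}\det X\,\omega_l^2/16$, up to sign. Dividing by the norms and using Eq. (2), we obtain

$$
|\langle l|J|0\rangle|^2=\frac{\omega_l^2S_l^2\,|\det O|^2}{\lambda^4\,|P_0'P_l'|},\qquad O_{pk}=\frac{\lambda}{2\sin\frac{p-k}2\,\sqrt{h'(p)h'(k)}} . \tag{17}
$$

At $\lambda=0$ this is read as a limit.

The sum over final states can be done by the method developed for the continuum impurity [17]. The factor $1/|P'_l|$ is the Jacobian that converts the condition $P=0$ into $\int d\lambda\,\delta(P)$, with $P$ taken modulo $2\pi$. Writing both delta functions in Fourier form, with $n_\downarrow=1/L$, we find

$$
{\rm Re}\,\sigma(\omega)=-\frac{n_\downarrow\,\omega}{4\pi P_0'}\int_{-\infty}^\infty\frac{d\lambda}{\lambda^4}\sum_{x\in\mathbb Z}\int_{-\infty}^\infty d\tau\,e^{i\omega\tau}\,\partial_y^2F\big|_{y=0}. \tag{18}
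$$

Here $F=\sum_I|\det O_I|^2e^{i(xP_I-\tau\omega_I+yS_I)}$ runs over all allowed root sets $I$ at fixed $\lambda$.

Put $\chi(p)=e^{i(xp+2\tau\cos p+y\sin p)}$, and give each complex root an extra weight $\epsilon$. Averaging over $\epsilon=\pm i$ cancels the sets with one complex root. It also turns $(\det O_I)^2$ into $|\det O_I|^2$ for sets with both, whose determinants are imaginary. By Cauchy–Binet, $F$ is the average of the determinant of $\sum_pO_{pk}O_{pk'}\chi(p)/\chi(k')$, with these weights included.

This matrix is a difference quotient of $e(k)=\sum_p\chi(p)\cot\frac{p-k}2/[2h'(p)]$. The real roots contribute the integral of $\chi(p)\cot\frac{p-k}2/[4\pi i(h(p)-\lambda)]$ around the real axis, minus the residue $\chi(k)/(h(k)-\lambda)$ at $p=k$. Above and below the axis, $h\to\sin p\pm iu$ exponentially fast in $L$. The derivative of $h$ in the residue produces the unit matrix.

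With $k_F=\pi n$ and $\rho_\lambda(k)=a_1(\sin k-\lambda)$, sums $\sum_k1/h'(k)$ tend to $\int\rho_0\,dk$. As $L\to\infty$ we obtain Fredholm determinants on $[-k_F,k_F]$:

$$
F=\frac12\sum_{\epsilon=\pm i}\det(1+K_\epsilon),\qquad K_\epsilon(k,k')=\frac{\Phi_\epsilon(k)-\Phi_\epsilon(k')}{2\sin\frac{k-k'}2}\,\frac{\rho_0(k')}{\chi(k')}, \tag{19}
$$

$$
\begin{aligned}
\Phi_\epsilon(k)={}&\lambda\chi(k)\left[1+\frac{\lambda(\sin k-\lambda)}{(\sin k-\lambda)^2+u^2}\right]+\frac{\lambda^2}2\,{\rm P}\!\!\int_{-\pi}^\pi dp\,\rho_\lambda(p)\chi(p)\cot\frac{p-k}2\\
&+\frac{\epsilon\lambda^2}2\sum_\pm\frac{\chi(p_\pm)}{\cos p_\pm}\cot\frac{p_\pm-k}2 ,
\end{aligned}\tag{20}
$$

where $\sin p_\pm=\lambda\pm iu$ and ${\rm Re}\cos p_\pm<0$. As in Ref. [17], we interchange the limit with the sums in Eq. (18). Equations (18)–(20) give the conductivity per reversed spin for all $\omega>0$, $U>0$ and $0<n<1$.

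Two limits are elementary, because they involve only small $\lambda$. Write $v=2\sin k_F$, $\rho_F=\rho_0(k_F)$ and

$$
\beta=P_0'=\int_{-k_F}^{k_F}\rho_0\,dk,\qquad \bar\beta=\frac2{\sqrt{1+u^2}}-\beta,\qquad \kappa=\int_{-k_F}^{k_F}\rho_0\cos k\,dk=\frac2\pi\arctan\frac{\sin k_F}u .
$$

For small $\lambda$, particle–hole pairs of momentum $q$ at a Fermi point carry weight $\lambda^2\rho_F^2\,dq/q$. Pairs with $q\ll|\lambda|$ only restore the weight lost to the orthogonality catastrophe. Any other additional pair is of relative order $\lambda^2$, up to a logarithm.

The string edge lies at $\omega_0=\sqrt{U^2+16}+4\cos k_F$. Its states contain $p_\pm$ and holes at $k_1=k_F-q_1$ and $k_2=-k_F+q_2$. Zero momentum requires $\lambda=(q_1-q_2)/\bar\beta$. Hence $\Omega=v(q_1+q_2)$ and $S=[\cos k_F+(2+\kappa)/\bar\beta](q_1-q_2)$.

At $\lambda=0$ the borders give the factor $(\sin k_1-\sin k_2)(\sin p_+-\sin p_-)$, and $h'(p_\pm)=-\sqrt{1+u^2}$. Therefore

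$$
|\langle l|D|0\rangle|^2\simeq\frac{v^2}{(1+u^2)\,\beta\bar\beta\,h'(k_1)h'(k_2)} .
$$

Summing over the holes gives $R\simeq n_\downarrow\rho_F^2\,\Omega/[(1+u^2)\beta\bar\beta]$. At fixed $\Omega$ the mean of $(q_1-q_2)^2$ is $\Omega^2/3v^2$. The edge contribution is

$$
{\rm Re}\,\sigma\simeq n_\downarrow\,\frac{4\pi U^2\rho_F^2}{3(1+u^2)\,\beta\bar\beta\,v^2\omega_0^3}\left(\cos k_F+\frac{2+\kappa}{\bar\beta}\right)^2(\omega-\omega_0)^3 . \tag{21}
$$

This reproduces Eqs. (11)–(13) with $\nu_c=-1$ and no spin sea, and it supplies the constant $C$. At small finite $n_\downarrow$, the spin sea adds $2\nu_s^2=\frac12$ to the exponent in a window that closes as $n_\downarrow\to0$.

For $\omega\to0$ a single pair suffices, with $P=\beta\lambda\pm q$, $S=\kappa\lambda\pm q\cos k_F$ and $\omega=vq$. The two Fermi points give

$$
{\rm Re}\,\sigma(0^+)=2\pi n_\downarrow\,\rho_F^2\left(\frac\kappa\beta-\cos k_F\right)^2 . \tag{22}
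$$

This provides an independent check of Eq. (14). As $m\to n$, we have $v_s\to0$, $s_c\to\cos k_F$, $s_s\to\kappa/\beta$ and $2UM_{cs}\to U\partial_U\kappa=-v\rho_F$. Equation (14) becomes $\rho_F^2(\kappa/\beta-\cos k_F)^2\omega/v$. It meets the plateau (22) exactly at $\omega/v=2\pi n_\downarrow$, the momentum at which Pauli blocking of the minority electrons ends.

In conclusion, Eqs. (2) and (17) are proved on finite rings, and Eqs. (18)–(22) follow from them in the usual thermodynamic limit. Equations (12) and (14) also rely on the standard effective theories, and both agree with the microscopic solution. We have not determined the absolute edge amplitude at finite minority density. There Eq. (12) gives the exponent and the ratio of the optical edge to the modulation edge, with no adjustable parameter.

[1] J. M. P. Carmelo, N. M. R. Peres, and D. K. Campbell, *Complete Pseudoparticle Representation and the Frequency-Dependent Conductivity of the Hubbard chain*, arXiv preprint (September 1996).

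[2] J. M. P. Carmelo, N. M. R. Peres, and P. D. Sacramento, Phys. Rev. Lett. **84**, 4673 (2000).

[3] E. Jeckelmann, F. Gebhard, and F. H. L. Essler, Phys. Rev. Lett. **85**, 3910 (2000).

[4] T. Veness and F. H. L. Essler, arXiv:1601.01251.

[5] A. C. Tiegel *et al.*, arXiv:1601.00648.

[6] T. Giamarchi and A. J. Millis, Phys. Rev. B **46**, 9325 (1992).

[7] P. Horsch and W. Stephan, Phys. Rev. B **48**, 10595 (1993).

[8] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[9] F. H. L. Essler, H. Frahm, F. Göhmann, A. Klümper, and V. E. Korepin, *The One-Dimensional Hubbard Model* (Cambridge University Press, 2005).

[10] F. H. L. Essler, V. E. Korepin, and K. Schoutens, Nucl. Phys. B **372**, 559 (1992); **384**, 431 (1992). The completeness count there uses the string hypothesis.

[11] D. B. Uglov and V. E. Korepin, Phys. Lett. A **190**, 238 (1994).

[12] C. Kollath, A. Iucci, I. P. McCulloch, and T. Giamarchi, Phys. Rev. A **74**, 041604 (2006).

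[13] H. Frahm and V. E. Korepin, Phys. Rev. B **42**, 10553 (1990); **43**, 5653 (1991).

[14] A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012); F. H. L. Essler, Phys. Rev. B **81**, 205120 (2010); N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov, and V. Terras, arXiv:1206.2630.

[15] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).

[16] H. Hu, J. Wang, and X.-J. Liu, Phys. Rev. Lett. **134**, 153403 (2025); X.-J. Liu and H. Hu, arXiv:2503.15026. These works treat the one-particle spectral function.

[17] O. Gamayun, A. G. Pronko, and M. B. Zvonarev, arXiv:1410.1502 and arXiv:1511.05922. Related determinants for the impurity momentum in the continuum appear in F. T. Sant'Ana, arXiv:2611.32280.
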